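\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Law}{\operatorname{Law}}

\begin{document}

\title{Finite isomorphism, standardness,\\ and the complexity of filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all cases in which a standard decreasing filtration is determined, among standard filtrations, by its finite fragments. No finiteness or Markov assumption is made. For filtrations of finite type this happens exactly when the filtration is asymptotically homogeneous. In every other finite type class containing a standard filtration, the classification of standard filtrations is Borel equivalent to the classification of ergodic automorphisms. The same is proved for the classification of ergodic dyadic filtrations and for that of all filtrations. In particular, none of these isomorphism relations is Borel.
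\end{abstract}

\section{Introduction}

Let $(X,\mu)$ be a Lebesgue space with a continuous measure. By a filtration $\fA$ we mean a sequence of $\sigma$-algebras
$$\fA_0\supset\fA_1\supset\fA_2\supset\dots$$
that begins with the $\sigma$-algebra of all measurable sets. It is \emph{ergodic} if its intersection is trivial. It is \emph{Bernoulli} if $\fA_n=\sigma(\xi_n,\xi_{n+1},\dots)$ for independent, not necessarily identically distributed, variables $\xi_n$. Two filtrations are \emph{isomorphic} if an isomorphism of measure spaces matches all their terms. They are \emph{finitely isomorphic} if for every $n$ some isomorphism matches their first $n$ terms.

Vershik \cite{V70,V94} discovered that ergodic dyadic filtrations, which are all finitely isomorphic, fall into a continuum of isomorphism types. He also proved that in a homogeneous finite isomorphism class exactly one type is standard. Theorem~4 of \cite{V15} extends the last assertion to all Markov filtrations of finite type. With the definition of standardness given there, which is the usual one, this extension requires a further hypothesis. An example going back to Vinokurov shows this (see \cite{ES,LR} and Section~\ref{ex}). The survey \cite{V17} obtains uniqueness for locally finite filtrations under a stronger notion, minimality. For other work on inhomogeneous filtrations, see \cite{Ru,FS}.

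We keep the usual notion and give a necessary and sufficient condition for uniqueness, valid for arbitrary filtrations (Theorem~\ref{T1}). We then determine how difficult the classification is (Theorem~\ref{T2}). It was suggested in \cite[Sec.~1.4]{V17} that filtrations are as hard to classify as automorphisms. We prove that the two problems reduce to each other. Moreover, the full difficulty is already present among ergodic dyadic filtrations, and among standard filtrations finitely isomorphic to the Bernoulli scheme $(p,q)$ with $p\ne q$.

\section{Filtrations and their finite invariants}

All statements are understood mod~$0$. Auxiliary spaces may have atoms. We write $x_n$ for the image of $x\in X$ in $X_n=X/\fA_n$. Time runs downwards: $x_n$ is drawn from its conditional law given $x_{n+1}$. The \emph{conditional mass} of a point is the mass given to it by the conditional measure through that point. The total variation distance (the supremum over sets) is denoted by $\|\cdot\|$. We use Rokhlin's theory of measurable partitions \cite{Ro} freely.

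\subsection{Transferred metrics and couplings}

Let $f$ be a measurable map of $X$ to a compact metric space of diameter at most $1$. Put $\pi_0f=f$ and $\pi_{n+1}f=\Law(\pi_nf\mid\fA_{n+1})$, each space of measures being equipped with the Kantorovich metric. Let $\rho_n^f(x,x')$ be the distance between $\pi_nf(x)$ and $\pi_nf(x')$. These are the transferred semimetrics of \cite{V15}.

\begin{Def}
A filtration is \emph{standard} if, for every $f$,
$$\delta_n(f):=\iint\rho_n^f\,d\mu\,d\mu\longrightarrow0 .$$
\end{Def}

A \emph{Markov coupling} is a joint evolution of two copies in which, at each step and given the joint history, each copy follows its own conditional law. By induction, $\rho^f_n(x,x')$ is the least expected distance between the terminal values of $f$ over Markov couplings issued from $x_n,x'_n$. An optimal coupling can be chosen measurably. We regard a finite partition $Q$ as a function with values in a discrete space of diameter $1$, and record four elementary facts.

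(a) The sequence $\delta_n(f)$ is nonincreasing, and $|\delta_n(f)-\delta_n(f')|\le 2E\operatorname{dist}(f,f')$. Refining $Q$ does not decrease $\delta_n(Q)$. So standardness may be tested on an increasing generating sequence of finite partitions.

(b) By the triangle inequality, $E\rho_n^f(x,x')\le2\delta_n(f)$ for \emph{any} joint law of $(x,x')$ with marginals $\mu$.

(c) Put $\alpha_n(Q)=E\|\Law(Q\mid\fA_n)-\Law Q\|$. Ergodicity means that $\alpha_n(Q)\to0$ for all $Q$. Since $\alpha_n(Q)\le\delta_n(Q)$, standard filtrations are ergodic.

(d) A subfiltration $\fB_n\subset\fA_n$ is \emph{immersed} if $\fB_0$ and $\fA_n$ are conditionally independent given $\fB_n$, for all $n$. It then inherits ergodicity and standardness, because $\pi_nf$ is the same in both filtrations for $\fB_0$-measurable $f$. Both properties also survive an independent product with a Bernoulli filtration; in a coupling, use the same Bernoulli variables for both copies.

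Let $I(r)$ be the uniform space with $r$ points, and let $I(\infty)=[0,1]$. A filtration is \emph{homogeneous with parameters $r_n$} if $\fA_n=\fA_{n+1}\vee\sigma(L_n)$, where $L_n$ is uniform on $I(r_n)$ and independent of $\fA_{n+1}$. It is \emph{dyadic} if all $r_n=2$. We use Vershik's theorem \cite{V70,V94} (see also \cite{ES,La}): \emph{a standard homogeneous filtration is Bernoulli, and so is determined up to isomorphism by its parameters.}

\subsection{The skeleton and the model}

Let $T_0$ be a constant. Given the $\fA_n$-measurable variable $T_n$, let $w_n$ be the conditional mass of $x_n$ given $\fA_{n+1}\vee\sigma(T_n)$, and put
$$S_n=(T_n,w_n),\qquad T_{n+1}=\Law(S_n\mid\fA_{n+1}).$$
We call the process $S=(S_n)$ the \emph{skeleton} and write $\fS_n=\sigma(S_n,S_{n+1},\dots)$. Isomorphisms of filtrations preserve $S$, and finitely isomorphic filtrations have the same skeleton law. When the elements of the partitions are finite, $T_n$ is the isomorphism type of the measured tree of \cite{V15}.

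Given $\fA_{n+1}$ and $S_n$, the law of $x_n$ is continuous if $w_n=0$; in this case put $r_n=\infty$. On $\{w_n=w\}$ with $w>0$, it is uniform on $r_n=P(w_n=w\mid T_n,T_{n+1})/w$ points. Hence there is an $\fA_n$-measurable \emph{label} $L_n$, conditionally uniform on $I(r_n)$, such that
\begin{equation}\label{P}
\fA_n=\fA_{n+1}\vee\sigma(S_n,L_n),\qquad \Law(S_n,L_n\mid\fA_{n+1})=\kappa_n(T_{n+1}).
\end{equation}
The kernels $\kappa_n$ depend only on the law of $S$. Given $S$, the labels are independent and uniform.

The filtration $\fM_n=\sigma(S_j,L_j:j\ge n)$ will be called the \emph{model}. For locally finite filtrations it corresponds to the minimal filtration of \cite{V17}. Its isomorphism type depends only on the law of $S$. By \eqref{P}, $\fS$ and $\fM$ are immersed in $\fA$. The model can also be immersed in the product of $\fS$ and a Bernoulli filtration. So by (d), \emph{the model is ergodic (standard) if and only if $\fS$ is, and this is so whenever $\fA$ is.}

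\begin{Prop}\label{rec}
Suppose that a filtration $\fB$ carries an adapted process $(S',L')$ with the law of $(S,L)$, and that \eqref{P} holds for it. Then $S'$ is the skeleton of $\fB$.
\end{Prop}

\begin{proof}
Write $S'_n=(T'_n,w'_n)$, and suppose that $T'_n$ is the $n$th type variable of $\fB$. By \eqref{P}, the conditional mass of the point at level $n$ given $\fB_{n+1}$ and $T'_n$ is the conditional mass of $(S'_n,L'_n)$ given $T'_n$ under $\kappa_n(T'_{n+1})$. The same formula gives $w_n$ in $\fA$, so this mass is $w'_n$. By \eqref{P} again, the next type variable is $T'_{n+1}$.
\end{proof}

\subsection{Multiplicity}

Let $m_n$ be the conditional mass of $x_n$ given $T_n$. Its law is an invariant of finite isomorphism.

\begin{Prop}\label{mult}
{\rm(i)} For an ergodic filtration, $m_n\to1/d$ almost surely, where $d\in\{1,2,\dots,\infty\}$ is a constant. If $d=\infty$, then all $m_n$ vanish. If $d<\infty$, then the conditional measures given $\fM_0$ are uniform on $d$ points.

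{\rm(ii)} Two filtrations with the same skeleton law are finitely isomorphic if all $m_n$ vanish for both of them, or if for both the conditional measures given $\fM_0$ are uniform on the same finite number of points.

{\rm(iii)} If $\fA$ is ergodic and $d=1$, then every filtration finitely isomorphic to $\fA$ is isomorphic to it.
\end{Prop}

We call $d$ the \emph{multiplicity}. A filtration of finite type in the sense of \cite{V15} has $d=\infty$, since $T_n$ takes finitely many values and the measure on $X_n$ is continuous.

\begin{proof}
By \eqref{P}, $x$ is equivalent to the pair formed by $x_n$ and $(S_j,L_j)_{j<n}$. The conditional law of the second component given $x_n$ depends only on $T_n$. So $m_n$ is also the conditional mass of $x$ given $\fC_n=\sigma((S_j,L_j)_{j<n},T_n)$. These $\sigma$-algebras increase to $\fM_0$.

The set $\{m_k>0\}$ is a countable union of measurable sets $B$, each meeting every fiber of $\fC_k$ in at most one point. On $B$ we have $m_n=P(B\mid\fC_n)$ for $n\ge k$. This converges to $P(B\mid\fM_0)>0$, the conditional mass of $x$ given $\fM_0$. Outside $\bigcup_k\{m_k>0\}$ all $m_n$ vanish. Thus $\lim m_n$ exists and is measurable with respect to every $\fA_n$, which gives (i).

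By the first paragraph, any isomorphism $X_n\to X'_n$ preserving $T_n$ extends to an isomorphism of the fragments $\fA_0,\dots,\fA_n$. In the first case of (ii), both spaces are products of the space of values of $T_n$ and $[0,1]$. In the second case, $x$ and $x_n$ determine each other given $\fM_0$. By immersion, both spaces are then products of $X/\fM_n$ and the same finite uniform space. This proves (ii).

In (iii), the other filtration also has $m_n\to1$. So its model generates all measurable sets, and by immersion it coincides with its model. The same is true of $\fA$.
\end{proof}

\subsection{Asymptotically homogeneous filtrations}

\begin{Def}
A filtration is \emph{asymptotically homogeneous} if there is a nonrandom sequence $(s_n)$ such that, almost surely, $S_n=s_n$ for all large $n$.
\end{Def}

By the zero--one law, \emph{if an ergodic filtration is not asymptotically homogeneous, then no $\fS_n$ has an atom.}

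In the asymptotically homogeneous case put $A_n=\{S_j=s_j\text{ for all }j\ge n\}$, and fix $k$ with $\mu(A_k)>0$. For $n\ge k$, the number $r_n$ is constant on $A_n$. On $A_{n+1}$ we have
$$P(S_n=s_n\mid\fA_{n+1})=p_n:=\mu(A_n)/\mu(A_{n+1}).$$
Since $\mu(A_n)\to1$, the sum $\sum(1-p_n)$ is finite, and the skeleton is ergodic.

The \emph{core} of $\fA$ is the restriction of $(\fA_n)_{n\ge k}$ to $A_k$, with the normalized measure. Since $P(A_k\mid\fA_n)$ is a multiple of $1_{A_n}$, its $n$th quotient is identified with the normalized space $A_n/\fA_n$. Its transitions are those of $\fA$ conditioned on $S_n=s_n$. So the core is homogeneous, with parameters $(r_n)_{n\ge k}$.

\begin{Prop}\label{core}
Fix the law of an asymptotically homogeneous skeleton.

{\rm(i)} Every homogeneous filtration $\fH$ with parameters $(r_n)_{n\ge k}$ is the core of a filtration $\fH^*$ with this skeleton law, and $\fH^*$ is unique up to isomorphism. It is ergodic if and only if $\fH$ is.

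{\rm(ii)} The core of a standard filtration is standard.

{\rm(iii)} An ergodic filtration with this skeleton law has $d=\infty$ if $r_n\ge2$ infinitely often, and $d=1$ otherwise.
\end{Prop}

\begin{proof}
(i) Take independent copies of the model and of $\fH$, and let $h_n$ be the point of the $n$th quotient of $\fH$. Put $\eta_n=h_n$ if $n\ge k$ and $A_n$ occurs, and $\eta_n=L_n$ otherwise. Let $\fH^*_n=\sigma(S_j,\eta_j:j\ge n)$. Then \eqref{P} holds, with the labels of $\fH$ used in the first case. By Proposition~\ref{rec} the skeleton is $S$, and the core is $\fH$.

Conversely, let $\fA$ have core $\fH$, and define $\eta_n$ in the same way with $x_n$ in place of $h_n$. This process generates $\fA$ on every $A_n$, by \eqref{P}. Conditionally on $A_n$ it has the same law as the process above: $x_n$ has the law of $h_n$, and the transitions below level $n$ agree. As $\mu(A_n)\to1$, we get $\fA\cong\fH^*$.

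The product of two independent ergodic filtrations is ergodic, so ergodicity passes from $\fH$ to $\fH^*$. In the other direction, a tail function of $\fH$ has the form $\phi_n(h_n)$ for each $n$. It equals $\lim\phi_n(\eta_n)$, which is a tail function of $\fH^*$.

(ii) Let $f$ be a function on the core, and let $l\ge k$. Define an $\fA_l$-measurable $f'$ to be $\pi_lf$, computed in the core, on $A_l$, and a constant elsewhere. Conditioning on $S_j=s_j$ moves a transition law by $1-p_j$ in total variation. By induction on $n\ge l$,
$$\rho_n^{f}\le\rho_n^{f'}+2\sum_{j=l}^{n-1}(1-p_j)\quad\text{on }A_n\times A_n,$$
where the left side refers to the core and the right side to $\fA$. Integrate, let $n\to\infty$, and then let $l\to\infty$.

(iii) In the first case the law of $(L_j)_{j\ge n}$ given $S$ is continuous, so $m_n=0$. In the second case, increase $k$ so that $r_n=1$ for $n\ge k$. The core is then a constant ergodic filtration, hence trivial. So $\fA=\fM$ and $A_n$ is an atom of $\fA_n$, which gives $d=1$.
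\end{proof}

\section{Skew products: ergodicity, rigidity, standardness}\label{skew}

We now attach filtrations to measure-preserving actions of a countable amenable group $\Gamma$ on Lebesgue spaces $(Y,\nu)$. The aim is that the filtration should determine the action and yet be standard.

\subsection{Two families of actions}

I. Let $\Lambda$ be a countable amenable group, $\Sigma$ the group of finite permutations of $\mathbb N$, and $\Gamma=\Lambda\times\Sigma$. Every action of $\Lambda$ on a space $(Z,\zeta)$ with a continuous measure gives an action of $\Gamma$ on $(Z^{\mathbb N},\zeta^{\mathbb N})$: $\Lambda$ acts diagonally and $\Sigma$ permutes the coordinates $y^1,y^2,\dots$. By the Hewitt--Savage law, this action and its Cartesian square are ergodic. By the same law, the sets invariant under the stabilizer of $1$ in $\Sigma$ form $\sigma(y^1)$. Hence two such actions of $\Gamma$ are conjugate if and only if the actions of $\Lambda$ are.

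II. Let $2\le d<\infty$ and $\Gamma=\bigoplus_{j\ge1}\mathbb Z/d$. For each $\chi\in(\mathbb Z/d)^{\mathbb N}$ with $\chi_1=1$, let $\gamma$ act on $\mathbb Z/d$ as translation by $\sum\chi_j\gamma_j$. A conjugacy between two of these actions commutes with translation by $1$, so it is a translation. Hence they form a continuum of pairwise nonconjugate ergodic actions.

Each action is given an increasing generating sequence of finite partitions $h_k$. In family~II, $h_k$ is the partition into points. In family~I, $h_k(y)=(q_k(y^1),\dots,q_k(y^k))$, where the $q_k$ are increasing generating partitions of $Z$ into at most $2^k$ sets.

Given $k$, a finite set $E\subset\Gamma$, and a finite subgroup $K$, put
\begin{gather*}
D(y,y')=\frac1{|K|}\#\{g\in K:\ h_k(cgy)\ne h_k(cgy')\text{ for some }c\in E\},\\
\bar D(y,y')=\min_{g\in K}D(y,gy').
\end{gather*}
The function $D$ is invariant under the diagonal action of $K$, and $\bar D$ is invariant under $K\times K$.

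\begin{Prop}\label{match}
In either family, for all $k$ and $E$ there is a finite subgroup $K$ such that $\iint\bar D\,d\nu\,d\nu\le1/k$ for all actions of the family simultaneously.
\end{Prop}

\begin{proof}
In family~II take the first summand; then $\bar D=0$. In family~I there are $b$ and $s$, depending only on $k$ and $E$, with the following property. The values $h_k(cy)$, $c\in E$, are determined by $q(y^1),\dots,q(y^b)$ for a partition $q$ of $Z$ into at most $s$ sets. Let $K$ be the symmetric group of $\{1,\dots,N\}$, where $N\ge b$. Then
$$D(y,y')\le\frac bN\#\{j\le N:q(y^j)\ne q(y'^j)\}.$$
So $\bar D$ is at most $b$ times the total variation distance between the empirical distributions of $q(y^j)$ and $q(y'^j)$, $j\le N$. Its mean is at most $b\sqrt{s/N}$. Take $N$ large.
\end{proof}

\subsection{The construction}

Fix one of the families. We first choose finitely supported probability measures $\lambda_0,\lambda_1,\dots$ on $\Gamma$, in stages $k=1,2,\dots$. Write $E_i=\operatorname{supp}\lambda_0\cdots\operatorname{supp}\lambda_{i-1}$, with $E_0=\{e\}$.

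Suppose that stage $k$ starts at the index $i$; we will have $i\ge k-1$. Take $K$ from Proposition~\ref{match} with $E=E_i$, and $p\ge1$ with $(1-1/|K|)^p\le1/k$. Let $\lambda_i,\dots,\lambda_{i+p}$ be uniform on $K$. End the stage with the index $j=i+p+1$, using amenability to choose $\lambda_j$ so that
\begin{equation}\label{F}
\|(c^{-1}\gamma c)\lambda_j-\lambda_j\|\le1/k
\end{equation}
for all $c\in E_j$ and the first $k$ elements $\gamma$ in a fixed enumeration of $\Gamma$.

Now let $\fB$ be an ergodic filtration on $(X,\mu)$. Let $\fD_n\subset\fB_n$ be a subfiltration none of whose terms has an atom. We choose inductively increasing finite partitions $Q_i$ generating $\fB_0$, levels $0=n_0<n_1<\dots$, and $\Gamma$-valued variables $g_i$, as follows:
\begin{itemize}
\item $Q_0$ is trivial, and $Q_i$ determines $g_0,\dots,g_{i-1}$;
\item $\alpha_{n_i}(Q_i)\le2^{-i}$, and also $\delta_{n_i}(Q_i)\le2^{-i}$ if $\fB$ is standard;
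\item $g_i$ is $\fD_{n_i}$-measurable and has law $\lambda_i$.
\end{itemize}

Let $a$ be any action of $\Gamma$ on a space $(Y,\nu)$. On $(X\times Y,\mu\times\nu)$ put $C_i=g_0\cdots g_{i-1}$ and $y_i=C_i^{-1}y$. Then $y_i=g_iy_{i+1}$, and each $y_i$ has law $\nu$ and is independent of $\fB_0$. Define the \emph{skew product}
$$\fB^a_n=\fB_n\vee\sigma(y_i),\quad\text{where $i$ is the least index with }n_i\ge n.$$
This is a filtration, since $y_i$ may be replaced by $y_{i+1}$ in this formula. The relations \eqref{P} pass from $\fB$ to $\fB^a$. So the skeleton is unchanged, and so are the parameters if $\fB$ is homogeneous.

The next statement is a form of the classical fact that amenable groups admit ergodic cocycles (Herman, Zimmer, Golodets--Sinel'shchikov).

\begin{Prop}\label{fix}
Let $\Gamma$ act by Borel maps on a standard Borel space. Let $\phi_i$ be $\fB_{n_i}$-measurable variables with values in this space such that $\phi_i=g_i\phi_{i+1}$. Then all $\phi_i$ are almost surely equal to one and the same fixed point of $\Gamma$.
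\end{Prop}

\begin{proof}
The pair $(g_j,\phi_{j+1})$ is $\fB_{n_j}$-measurable, and $\phi_{j+1}$ is $\fB_{n_{j+1}}$-measurable. Hence the law of $(Q_j,g_j,\phi_{j+1})$ is within $2^{-j}+2^{-j-1}$ of the product of its three marginals. Now $C_j\in E_j$ is a function of $Q_j$, and
$$\phi_0=C_jg_j\phi_{j+1},\qquad\gamma\phi_0=C_j(C_j^{-1}\gamma C_j)g_j\phi_{j+1}.$$
Let $j$ be the last index of stage $k$, with $k$ large. By \eqref{F}, the laws of $(Q_j,\phi_0)$ and $(Q_j,\gamma\phi_0)$ differ by at most $1/k+3\cdot2^{-j}$. Letting $k\to\infty$, we see that $(x,\phi_0(x))$ and $(x,\gamma\phi_0(x))$ have the same law. Hence $\gamma\phi_0=\phi_0$ almost surely. So $\phi_i=C_i^{-1}\phi_0=\phi_0$ is a tail variable, and it is constant.
\end{proof}

\subsection{Properties of skew products}

\begin{Prop}\label{main}
{\rm(i)} If $a$ is ergodic, then so is $\fB^a$.

{\rm(ii)} Conjugate actions give isomorphic filtrations. Conversely, let $\Phi:\fB^a\to\fB^b$ be an isomorphism such that, almost surely, $g_i\circ\Phi=g_i$ for all large $i$. Then $a$ and $b$ are conjugate.

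{\rm(iii)} If $\fB$ is standard and $a$ belongs to the chosen family, then $\fB^a$ is standard.
\end{Prop}

\begin{proof}
(i) A bounded tail function can be written as $\phi_i(y_i)$, where $\phi_i$ is a $\fB_{n_i}$-measurable element of $L^2(Y)$. We have $\phi_i=\phi_{i+1}\circ a(g_i)^{-1}$. By Proposition~\ref{fix}, $\phi_0$ is a nonrandom invariant function, hence a constant.

(ii) The first assertion is clear. For the second, let $b$ act on $(Y',\nu')$ and put $y'_i=y_i\circ\Phi$. The sequence $g_i\cdots g_{l-1}y'_l$ is eventually constant in $l$. Its limit $y''_i$ is $\fB^a_{n_i}$-measurable and satisfies $y''_i=g_iy''_{i+1}$. Almost surely, $y''_i=y'_i$ for all large $i$.

Write $y''_i=\phi_i(y_i)$, where $\phi_i$ is a $\fB_{n_i}$-measurable element of the space $L^0(Y,\nu;Y')$ of classes of measurable maps. For the action $\gamma\phi=b(\gamma)\circ\phi\circ a(\gamma)^{-1}$ we have $\phi_i=g_i\phi_{i+1}$. Proposition~\ref{fix} gives a nonrandom equivariant map $\phi$ with $P(y'_i=\phi(y_i))\to1$. In particular, $\phi$ carries $\nu$ to $\nu'$. By symmetry there is $\psi$ with $P(y_i=\psi(y'_i))\to1$. The laws of $y_i$ and $y'_i$ do not depend on $i$, so $\phi$ and $\psi$ are mutually inverse.

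(iii) Consider stage $k$, with its $i$, $K$, $p$, and the partition $f_k=(Q_k(x),h_k(y))$. We construct a Markov coupling starting from two independent points at level $n_{i+p+1}$. Call a pair $(y,y')$ \emph{aligned} if $D(y,y')=\bar D(y,y')$. For $l=i+p,\dots,i+1$, pass from level $n_{l+1}$ to level $n_l$ by the following rule.
\begin{itemize}
\item If $(y_{l+1},y'_{l+1})$ is not aligned, run the two copies of $\fB$ independently.
\item If it is aligned, follow an optimal Markov coupling for $Q_{l+1}$ down to level $n_l$.
\end{itemize}

Let $u_l$ be the probability that $(y_l,y'_l)$ is not aligned. Two independent uniform elements of $K$ align any pair with probability at least $1/|K|$. In the first case, replacing the conditional laws of $g_l,g'_l$ by uniform ones costs at most $2\alpha_{n_{l+1}}(Q_{l+1})\le2^{-l}$ in total. In the second case, alignment persists if $g_l=g'_l$. By (b), this equality fails with total probability at most $2\delta_{n_{l+1}}(Q_{l+1})\le2^{-l}$. Therefore
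$$u_l\le(1-1/|K|)u_{l+1}+2^{1-l},\qquad\text{and so}\qquad u_{i+1}\le1/k+2^{1-i}.$$
The value of $\bar D$ does not change during these steps, and initially the pair has law $\nu\times\nu$. Hence $ED(y_{i+1},y'_{i+1})\le1/k+u_{i+1}$.

From level $n_{i+1}$ to level $0$ use an optimal coupling for $Q_{i+1}$. The two values of $Q_{i+1}$ differ with probability at most $2^{-i}$. If they agree, then so do those of $Q_k$, and
$$y=C_ig_iy_{i+1},\qquad y'=C_ig_iy'_{i+1},\qquad C_i\in E_i.$$
So $h_k(y)=h_k(y')$ unless $g_i$ is one of the elements counted in $D(y_{i+1},y'_{i+1})$. This has probability at most $ED(y_{i+1},y'_{i+1})+2^{-i-1}$. Altogether,
$$\lim_n\delta_n(f_k)\le2/k+2^{2-i}.$$
The right side tends to $0$ as $k\to\infty$. The partitions $f_k$ increase and generate, so (a) completes the proof.
\end{proof}

\section{Uniqueness of a standard filtration}

\subsection{The criterion}

\begin{Th}\label{T1}
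Let $\fA$ be an arbitrary standard filtration. The following are equivalent:

{\rm(1)} every standard filtration finitely isomorphic to $\fA$ is isomorphic to $\fA$;

{\rm(2)} $\fA$ is asymptotically homogeneous or has multiplicity $1$.

\noindent If these conditions fail, then the finite isomorphism class of $\fA$ contains a continuum of pairwise nonisomorphic standard filtrations. For filtrations of finite type, {\rm(1)} is equivalent to asymptotic homogeneity.
\end{Th}

\begin{proof}
If $d=1$, apply Proposition~\ref{mult}(iii). Suppose that $\fA$ is asymptotically homogeneous and that $\fA'$ is standard and finitely isomorphic to it. By Proposition~\ref{core}(ii), their cores are standard homogeneous filtrations with the same parameters. The cores are isomorphic by Vershik's theorem, and $\fA\cong\fA'$ by Proposition~\ref{core}(i).

Suppose that (2) fails. Then $\fM$ is standard and no $\fS_n$ has an atom. Apply Section~\ref{skew} with $\fB=\fM$ and $\fD=\fS$. Use family~II if $d<\infty$, and family~I with $\Lambda=\mathbb Z$ if $d=\infty$. All the filtrations $\fM^a$ are standard, by Proposition~\ref{main}(iii). They have skeleton $S$, and their conditional measures given $\fM_0$ are copies of $\nu$. So they are finitely isomorphic to $\fA$, by Proposition~\ref{mult}.

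Every isomorphism $\fM^a\to\fM^b$ preserves the skeleton, and hence all the $g_i$. By Proposition~\ref{main}(ii),
\begin{equation}\label{red}
\fM^a\cong\fM^b\quad\Longleftrightarrow\quad a\text{ and }b\text{ are conjugate}.
\end{equation}
Both families contain a continuum of conjugacy classes.
\end{proof}

\subsection{Examples}\label{ex}

1. Let $\fA$ be generated by independent variables $\xi_n$ with laws $\theta_n$. Here $T_n$ is constant and $w_n=\theta_n(\{\xi_n\})$. Finite multiplicity would force some $\fA_n$ to have an atom, which implies asymptotic homogeneity. By the Borel--Cantelli lemmas, \emph{every standard filtration finitely isomorphic to $\fA$ is isomorphic to $\fA$ if and only if}
$$\sum_n\min_tP\bigl(\theta_n(\{\xi_n\})\ne t\bigr)<\infty .$$
Vershik's theorem is the case where all terms vanish. For $\theta_n=(p_n,1-p_n)$, the condition reads $\sum_{p_n\ne1/2}\min(p_n,1-p_n)<\infty$.

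2. Consider the stationary chains with transition matrices
$$\begin{pmatrix}p&q\\p&q\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}p&q\\q&p\end{pmatrix},\qquad p\ne q,\quad pq>0.$$
Their filtrations are finitely isomorphic. They are not isomorphic, because the skeleton generates the first and not the second. In \cite[Sec.~4.2]{V15} the second is listed as nonstandard. However, each transfer multiplies the distance between the two states by $|p-q|$. So after $n$ transfers this distance is $|p-q|^n$, and the filtration is standard. This is Vinokurov's example.

3. The tail filtration of the Pascal graph with a nondegenerate Bernoulli measure is standard \cite{JLR}. The variable $T_n$ determines the number of paths leading to the current vertex, a binomial coefficient. The largest atom of its law tends to $0$. So this filtration is not asymptotically homogeneous, and uniqueness fails.

4. Take a dyadic Bernoulli filtration $(\fA_n)_{n\ge1}$. Place over each point $x_1$ two points with conditional masses $p(x_1)$ and $1-p(x_1)$, where $p$ is an injective function with values in $(0,1/2)$. Then $T_n$ generates $\fA_n$ for $n\ge1$. This standard filtration has multiplicity $1$ and is not asymptotically homogeneous. Thus both alternatives in (2) are needed.

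\section{The complexity of classification}

We code a filtration by the law on $[0,1]^{\mathbb N}$ of a process whose tails generate it. We code an action of a countable group $\Lambda$ by a shift-invariant measure on $[0,1]^\Lambda$; every standard Borel $\Lambda$-space embeds equivariantly in this one. One classification problem \emph{Borel reduces} to another if there is a Borel map of codes, taking the first class of objects into the second, under which two objects are isomorphic exactly when their images are. Isomorphism of filtrations was first studied from the viewpoint of descriptive set theory, to our knowledge, by Tsirelson \cite{Ts}.

\begin{Th}\label{T2}
Each of the following problems Borel reduces to each of the others:

{\rm(A)} conjugacy of ergodic automorphisms of a space with a continuous measure;

{\rm(B)} isomorphism of arbitrary filtrations;

{\rm(C)} isomorphism of ergodic filtrations finitely isomorphic to any given ergodic filtration of infinite multiplicity, for instance, of ergodic dyadic filtrations;

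{\rm(D)} isomorphism of standard filtrations finitely isomorphic to any given standard filtration of infinite multiplicity that is not asymptotically homogeneous.
\end{Th}

Relation (A) is not Borel \cite{FRW} and admits no classification by countable structures \cite{Hj,FW}. Hence the same is true of (B), (C), and (D).

Problems (C) and (D) are parts of (B). We will reduce (A) to (C) and (D), and then (B) to (A). In the constructions of Sections~\ref{s1} and~\ref{s3}, the resulting code is the image, under a fixed Borel map, of the product of $\zeta^{\mathbb N}$ and a fixed measure. It is therefore a Borel function of $\zeta$.

\subsection{From automorphisms to filtrations}\label{s1}

Use family~I with $\Lambda=\mathbb Z$. If the given filtration is not asymptotically homogeneous, the map $a\mapsto\fM^a$ is the required reduction to (C) or (D). Indeed, the proof of \eqref{red} and of the finite isomorphism used only ergodicity, and $\fM^a$ is ergodic by Proposition~\ref{main}(i).

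If the given filtration is asymptotically homogeneous, Propositions~\ref{core} and~\ref{mult}(ii) allow us to construct a homogeneous $\fH$ and then pass to $\fH^*$. So it remains to treat homogeneous filtrations with given parameters $r_n$, where $r_n\ge2$ infinitely often.

The skeleton is now trivial. As a substitute, we construct a sequence of bits that every isomorphism preserves up to finitely many terms. We use a chain whose distinct states are unlikely to merge, because distinct curves over a finite field have few common points. This device is due to Tsirelson and was developed by Ceillier and Leuridan \cite{CL}.

Let $q_j=16^{2^j}$, and choose $B_j\subset\mathbb F_{q_j}$ with $|B_j|=q_j^{1/2}$. Split the levels into blocks $[N_j,N_{j+1})$, with $N_0=0$, and let $U_j$ be the vector of labels in block $j$. If the block is long enough, there is a function $t_j=t_j(U_j)\in\mathbb F_{q_j}$ whose law $\tau_j$ satisfies
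\begin{equation}\label{tau}
\tfrac13\le\tau_j(B_j)\le\tfrac23,\qquad\tau_j(t)\le q_j^{-1/2}\ \ (t\in B_j),\qquad\tau_j(t)\le q_j^{-1}\ \ (t\notin B_j).
\end{equation}
To see this, approximate the average of the uniform laws on $B_j$ and on its complement.

Identify $\mathbb F_{q_{j+1}}^2$, which has $q_j^4$ elements, with the set of polynomials of degree at most $3$ over $\mathbb F_{q_j}$. Consider the Markov chain $V_j\in\mathbb F_{q_j}^2$ given by
$$V_j=(t_j,V_{j+1}(t_j)),$$
where $t_j$ has law $\tau_j$ and is independent of $V_{j+1},V_{j+2},\dots$. The laws with these transitions form a nonempty compact convex set. Choose an extreme one; its tail is trivial.

Given the path $V$, draw the $U_j$ independently, each conditioned on the value of $t_j$. Let $\fB_n$ be generated by the labels at levels $\ge n$ and the $V_j$ with $N_j\ge n$. This filtration is homogeneous with parameters $r_n$, and it is ergodic by (d). The bits $\beta_j=1_{B_j}(t_j)$ are independent, and by \eqref{tau} no $\fD_n=\sigma(\beta_j:N_j\ge n)$ has an atom. Form the skew products $\fB^a$. They are ergodic and homogeneous, with the same parameters.

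\begin{Prop}\label{bits}
For every isomorphism $\Phi:\fB^a\to\fB^b$, almost surely $\beta_j\circ\Phi=\beta_j$ for all large $j$.
\end{Prop}

\begin{proof}
Put $\fG_j=\fB^a_{N_j}$, $V'_j=V_j\circ\Phi$, and $t'_j=t_j\circ\Phi$. Then $V'_j$ is $\fG_j$-measurable, and $t'_j$ has conditional law $\tau_j$ given $\fG_{j+1}$.

A point of the space is $\omega=(V,y,U)$. Let $\tilde U$ be a conditionally independent copy of $U$ given $(V,y)$. Let $\omega^k$ be obtained from $\omega$ by replacing $U_j$ with $\tilde U_j$ for all $j\ge k$. The variables $y_i$ are functions of $(V,y)$, so they are the same for $\omega$ and $\omega^k$.

Put $\hat\fG_j=\fG_j\vee\sigma(\tilde U_l:l\ge j)$. The pair $(U_j,\tilde U_j)$ is independent of $\hat\fG_{j+1}$, and its components are conditionally independent given $t_j$. Since $\fG_j=\fG_{j+1}\vee\sigma(U_j)$, both $t'_j(\omega)$ and $t'_j(\omega^k)$ have conditional law $\tau_j$ given $\hat\fG_{j+1}$.

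Suppose that the polynomials $V'_{j+1}(\omega)$ and $V'_{j+1}(\omega^k)$ differ. The equality $V'_j(\omega)=V'_j(\omega^k)$ then forces $t'_j(\omega)$ to be a root of their difference. This has conditional probability at most $3q_j^{-1/2}$. Let $c=\prod_j(1-3q_j^{-1/2})>0$. Start from the largest index in $[k,l]$ at which the two chains differ, and let $l\to\infty$. We obtain
$$P\bigl(V'_0(\omega)\ne V'_0(\omega^k)\bigr)\ge c\,P\bigl(V'_j(\omega)\ne V'_j(\omega^k)\text{ for some }j\ge k\bigr).$$
The left side tends to $0$ as $k\to\infty$, since $V'_0$ is approximated in probability by functions of $(V,y,U_0,\dots,U_{k-1})$. For $j\ge k$ we have $V'_j(\omega^k)=V'_j(\omega^0)$. Writing $t'_j=t'_j(\omega)$ and $\tilde t'_j=t'_j(\omega^0)$, we conclude that almost surely $t'_j=\tilde t'_j$ for all large $j$.

Given $\hat\fG_{j+1}$ and $t_j$, the variables $t'_j$ and $\tilde t'_j$ are independent. With all probabilities conditional on $\hat\fG_{j+1}$, \eqref{tau} gives
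\begin{align*}
P(t_j\in B_j,\ t'_j=\tilde t'_j\notin B_j)
&=\sum_{t\in B_j}\sum_{s\notin B_j}P(t_j=t,\,t'_j=s)\,P(\tilde t'_j=s\mid t_j=t)\\
&\le|B_j|\,q_j^{-1}=q_j^{-1/2}.
\end{align*}
By the Borel--Cantelli lemma, almost surely $\beta_j=1$ implies $\beta_j\circ\Phi=1$ for all large $j$. The converse implication follows by applying this to $\Phi^{-1}$.
\end{proof}

Each $g_i$ is a function of the bits $\beta_j$ with $N_j\ge n_i$. So Proposition~\ref{main}(ii) applies to every isomorphism, and $\fB^a\cong\fB^b$ exactly when $a$ and $b$ are conjugate. This completes the reduction of (A) to (C).

\subsection{From filtrations to actions of a locally finite group}

Consider the tree whose vertices of level $n$ are the finitely supported sequences $(v_n,v_{n+1},\dots)$ of nonnegative integers. The parent of a vertex is obtained by deleting its first term. Let $o_n$ be the zero vertex of level $n$. Let $\Lambda$ be generated by the interchanges of two subtrees whose roots have a common parent. Any finitely many generators generate a group acting faithfully on a finite subtree. So $\Lambda$ is locally finite, and hence amenable.

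Given a filtration $\fA$, place at $o_N$ a point with the law of $x_N$ and let it branch. The children of a vertex carrying $x_{n+1}$ receive independent samples from $\Law(x_n\mid x_{n+1})$. These laws are consistent in $N$ and define a $\Lambda$-invariant continuous law of a field $x(v)$ on the tree. It depends in a Borel way on the code of $\fA$, because conditional measures do. Isomorphic filtrations give conjugate actions.

Conversely, the action determines the filtration. Indeed, \emph{the sets invariant under the stabilizer of $o_n$ form $\sigma(x(o_n))$.} The proof is that of Hewitt and Savage. The point $x(o_n)$ determines $x(o_l)$ for $l\ge n$. Given this point, consider the subtrees rooted at those children of $o_n,o_{n+1},\dots$ which are not themselves among these vertices. They are independent, and identically distributed for each parent. Together with $x(o_n)$ they determine the field.

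Let $h$ be a bounded function invariant under the stabilizer. Approximate it in $L^2$ by a function $h'$ of $x(o_n)$ and finitely many of these subtrees. Some $\gamma$ in the stabilizer moves them to disjoint subtrees, and then
$$E(h'\cdot h'\circ\gamma)=E\bigl[E(h'\mid x(o_n))^2\bigr].$$
In the limit, $Eh^2=E[E(h\mid x(o_n))^2]$. So $h$ is a function of $x(o_n)$.

Since the $\sigma$-algebras $\sigma(x(o_n))$ form a copy of $\fA$, problem (B) reduces to conjugacy of $\Lambda$-actions.

\subsection{Back to automorphisms}\label{s3}

Let $\varepsilon=(\varepsilon_0,\varepsilon_1,\dots)$ be a Haar-distributed $2$-adic integer, and let $z_0$ be an independent uniform bit. Put $z_n=z_0+\varepsilon_0+\dots+\varepsilon_{n-1}\bmod2$. The Thue--Morse automorphism $R$ adds $1$ to $\varepsilon$ and preserves $z_n$ for all large $n$. We use two known facts.
\begin{itemize}
\item $R$ is an ergodic two-point extension of the odometer, hence distal. Its centralizer consists of the powers of $R$ and their compositions with the flip of $z_0$ \cite{Le}.
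\item If an ergodic automorphism has an ergodic relative square over a distal factor, then this factor is its maximal distal factor (Furstenberg--Zimmer; see \cite[Ch.~10]{Gl}).
\end{itemize}

Put $\fD_n=\sigma(\varepsilon_l:l\ge n)$ and $\fB_n=\fD_n\vee\sigma(z_n)$. The filtration $\fB$ is ergodic because $R$ is. Apply Section~\ref{skew} with family~I for the group $\Lambda$ above.

Let $R_a$ be the automorphism that adds $1$ to $\varepsilon$ and preserves $z_n$ and $y_i$ for all large $n$ and $i$. It is the skew product over $R$ with the cocycle $\lim_iC_i(\varepsilon+1)C_i(\varepsilon)^{-1}$. The fibers of $\fB^a_n$ are exactly the segments of orbits of $R_a$ on which $(\varepsilon_l)_{l\ge n}$ is constant. So the invariant sets of $R_a$ are the tail sets of $\fB^a$.

By Proposition~\ref{main}(i), both $R_a$ and its relative square $R_{a\times a}$ are ergodic. Thus $R$ is the maximal distal factor of $R_a$. A conjugacy between $R_a$ and $R_b$ therefore induces an element of the centralizer of $R$. After composition with a power of $R_b$, it preserves $\varepsilon$. It is then an isomorphism $\fB^a\to\fB^b$ preserving every $g_i$. By Proposition~\ref{main}(ii), $a$ and $b$ are conjugate.

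Conjugate actions clearly give conjugate automorphisms. So conjugacy of $\Lambda$-actions reduces to (A), and Theorem~\ref{T2} is proved. \qed

\begin{Rem}
For finite multiplicity $d\ge2$, which does not occur among filtrations of finite type, Theorem~\ref{T1} gives the number of standard filtrations in the class. We do not determine the Borel complexity of their classification.
\end{Rem}

\end{document}
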